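\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Complete Distinguishability of Genuine Mixtures in Nonlinear Quantum Mechanics for Density Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear Hamiltonian evolution of density matrices is known to distinguish some ensembles with the same barycentre. We determine which ensembles it distinguishes, and how well, when it is alternated with unitary transformations. In infinite dimension we find the optimal single-shot discrimination of any two probability measures on the state space, for every smooth Hamiltonian with bounded derivatives. If the Hamiltonian is nonlinear on each unitary orbit, the answer is the classical total variation distance. This follows from a control theorem: different unitaries can be applied, with arbitrary accuracy, to disjoint compact sets of density matrices of any rank. In finite dimension, one nonlinear Hamiltonian generates all Hamiltonian evolutions of an orbit, apart from a parity obstruction.
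\end{abstract}

\section{Introduction}

In B\'ona's formulation of nonlinear quantum mechanics \cite{bona,eqm}, density matrices are the points of a phase space and move according to $i\dot\rho=[D_\rho Q,\rho]$, where $Q$ is a real Hamiltonian function. A single density matrix is an \emph{elementary mixture}, and a probability measure on density matrices is a \emph{genuine mixture}. The main conclusion of \cite{bona} is that a nonlinear evolution distinguishes \emph{some} two mixtures with the same barycentre; see also Fedida and Kent \cite{fk}. This does not say which pairs can be distinguished, or with what probability.

More is known for pure states when linear controls are allowed. Haag and Bannier \cite{hb} showed that, in one nonlinear model with external fields, all mixtures of pure states can be told apart. Mielnik \cite{mielnik} showed that adjoining a nonlinear operation to the unitaries makes it possible to move any two pure states into any two neighbourhoods. The speed at which particular nonlinearities separate two pure states is studied in \cite{speed}.

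We answer both questions for every smooth Hamiltonian with bounded derivatives on an infinite-dimensional Hilbert space (Theorem~\ref{main}). The measures are arbitrary, and the states may have infinite rank. Within Hamiltonian theories, this extends Mielnik's mobility from two pure states to compact sets of density matrices. It also gives a necessary and sufficient condition for the Haag--Bannier phenomenon, together with the optimal error probability.

The proof starts from a classification of Lie algebras of functions on finite-dimensional unitary orbits (Theorem~\ref{finite}). For the two-sphere, this classification is due to Gotay, Grundling and Hurst \cite{ggh}. Related approximation theorems concern specific vector fields on spheres \cite{spheres}, or one nonlinear field together with all affine fields on $\mathbb R^d$ \cite{dc}.

\section{Two kinds of orbits and the distinguishability of mixtures}

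Let $\cH$ be a separable complex Hilbert space, and $\cS$ its set of density matrices with the trace norm $\|\cdot\|_1$. Scalar products are antilinear in the first argument. We write $U\cdot\nu=U\nu U^*$ and $\ell_A(\nu)=\Tr(A\nu)$.

Let $C_b^\infty$ consist of the smooth real functions on the open ball of radius $2$ in the selfadjoint trace class, each of whose derivatives is bounded. It contains all continuous polynomials. The differential $D_\nu F$ is identified with a bounded operator, and
\begin{equation}\label{bracket}
X_F(\nu)=-i[D_\nu F,\nu],\qquad \{F,G\}(\nu)=X_FG(\nu)=i\Tr\big(\nu[D_\nu F,D_\nu G]\big).
\end{equation}
The flow $\varphi^F_t$ of $X_F$ on $\cS$ exists for all times and conjugates each state by a state-dependent unitary \cite{bona}.

Fix $Q\in C_b^\infty$. A \textbf{protocol} is a finite composition of maps $\nu\mapsto U\cdot\nu$, with $U$ unitary, and of maps $\varphi^Q_t$ with $t\ge0$. For Borel probability measures $\mu,\mu'$ on $\cS$, put $\sigma=\mu-\mu'$ and
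\begin{equation}
\Delta(\mu,\mu')=\sup_{\text{protocols }\gamma}\Big\|\int\gamma(\rho)\,d\sigma(\rho)\Big\|_1 .
\end{equation}
Suppose that one system is drawn from $\mu$ or $\mu'$ with equal probabilities, subjected to a protocol, and then measured in the ordinary way. By Helstrom's formula \cite{helstrom}, the supremum of the probabilities of guessing the ensemble is $\frac12+\frac14\Delta$.

\subsection{Linear and nonlinear orbits}

The \emph{orbit} $\cO_\rho$ is the closure of $\{U\cdot\rho:U\text{ unitary}\}$. We call it \textbf{linear} if $Q=\ell_{H_\rho}$ on $\cO_\rho$ for a bounded selfadjoint $H_\rho$, and \textbf{nonlinear} otherwise. Let $\cL$ and $\cN$ be the unions of the linear and of the nonlinear orbits.

If $\ell_H$ is constant on an orbit with more than one point, then $H$ commutes with the whole orbit and is scalar. Thus $H_\rho$ is unique. For a one-point orbit we take it scalar.

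Given orthonormal $u,v$, take a state of a linear orbit having them as eigenvectors with different eigenvalues. Comparing it with the state in which $u,v$ are exchanged gives
\begin{equation}\label{swap}
|\la u,H_\rho u\ra-\la v,H_\rho v\ra|\le2\sup\|DQ\| .
\end{equation}
Since $Q$ is bounded, the $H_\rho$ are uniformly bounded. Weak$^*$ compactness then shows that $\cL$ is closed.

Two states are \textbf{tied} if they are equal, or if both lie in $\cL$ and $H_\rho-H_{\rho'}$ is scalar. A protocol acts on tied states by the same unitary. A finite Borel partition of $\cS$ is \emph{admissible} if tied states always lie in the same cell. A compact set is \emph{split} if it is the union of a compact subset of $\cL$ and a compact subset of $\cN$.

\subsection{Nonlinear transformations distinguish genuine mixtures}

\begin{thm}\label{main}
Let $\dim\cH=\infty$ and $Q\in C_b^\infty$.

(a) Let $C_1,\dots,C_n$ be split compact sets such that states from different $C_i$ are never tied. For all unitaries $U_1,\dots,U_n$ and all $\varepsilon>0$, there is a protocol $\gamma$ with
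\[
\|\gamma(\rho)-U_i\cdot\rho\|_1<\varepsilon\qquad(\rho\in C_i,\ i=1,\dots,n).
\]

(b) For all genuine mixtures $\mu,\mu'$,
\begin{equation}\label{formula}
\Delta(\mu,\mu')=\sup_{\{E_i\}\ \mathrm{admissible}}\ \sum_i\Big\|\int_{E_i}\rho\,d\sigma(\rho)\Big\|_1 .
\end{equation}
\end{thm}

For linear $Q$ all states are tied, and (\ref{formula}) is the trace distance of the barycentres. At the other extreme we have the following.

\begin{cor}
Let $\dim\cH=\infty$.

(i) If $|\sigma|(\cL)=0$, then $\Delta(\mu,\mu')$ is the total variation $|\sigma|(\cS)$.

(ii) If $\rho\in\cN$ and $\mu(\{\rho\})=0$, then $\Delta(\delta_\rho,\mu)=2$. Thus one system suffices to distinguish the elementary mixture $\rho$ from $\mu$ with arbitrarily small error.

(iii) Every two different genuine mixtures have $\Delta>0$ if and only if $\cL$ is empty.
\end{cor}

\begin{proof}
For (i), use $\cL$ and a Hahn decomposition of $\cN$ as the partition. For (ii), use $\{\rho\}$ and its complement. For (iii), note that rotating two eigenvectors with different eigenvalues sweeps out a two-sphere in any orbit. Its equally weighted antipodal pairs have a common barycentre, so they are indistinguishable if the orbit is linear. The converse follows from (i).
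\end{proof}

In dimension $d<\infty$, put $R\nu=\frac2dI-\nu$. If $R\cO=\cO$, a function $F$ on $\cO$ is \emph{odd} when $F\circ R=-F$. We speak of the \emph{odd case} when $R\cO=\cO$ and $Q|_\cO$ is odd up to a constant.

\begin{thm}\label{finite}
Let $\dim\cH=d<\infty$, and let $\cO$ be an orbit.

(a) The only Lie algebras of real polynomials on $\cO$ that contain the affine functions are the affine functions, all polynomials, and, if $R\cO=\cO$, the odd polynomials plus constants.

(b) Let $\cO$ be nonlinear, and exclude the odd case. Then the time-$t$ map of every smooth Hamiltonian on $\cO$ is a uniform limit of protocols. Any two different mixtures on $\cO$ have $\Delta>0$.

(c) Let $\cO$ be nonlinear, in the odd case. Then the same approximation holds for every odd Hamiltonian. Two mixtures on $\cO$ have $\Delta=0$ exactly when $\sigma$ is $R$-invariant.
\end{thm}

\begin{rem}
Theorem~\ref{main} needs infinite dimension. For $d<\infty$, protocols preserve the invariant probability measure of each orbit, by Liouville's theorem. All these measures have barycentre $I/d$, so no $Q$ distinguishes them.
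\end{rem}

\section{Dynamics generated by one nonlinear Hamiltonian}

For an orthonormal basis $(e_p)$, put $x_{pq}(\nu)=\la e_p,\nu e_q\ra$. We extend brackets and derivatives complex linearly, so that
\begin{equation}\label{gl}
i\{x_{pq},x_{rs}\}=\delta_{qr}x_{ps}-\delta_{ps}x_{rq}.
\end{equation}
Let $P_N$ project onto the first $N$ basis vectors, with $P_N=I$ if $N\ge\dim\cH$. Let $\mathcal U_N$ be the unitary group of $P_N\cH$, acting trivially on the complement.

\subsection{Attainable evolutions}

A map from a subset of $\cS$ to $\cS$ is \emph{attainable} if it is a uniform limit of protocols on each compact subset of its domain. Protocols are Lipschitz, so compositions of attainable maps are attainable.

An \emph{average} of $F$ is a function $\int F(U\cdot\nu)\,dm(U)$, where $m$ is a finite real Borel measure on a strongly compact set of unitaries. Differentiation under the integral shows that averages preserve $C_b^\infty$. Let $\fh$ be the smallest Lie subalgebra of $C_b^\infty$ that contains $Q$ and the affine functions and is closed under averages.

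The bracket on an orbit depends only on the restrictions of the functions to that orbit. Hence every $F\in\fh$ has the form $\ell_H$ on each linear orbit.

\begin{lem}\label{attain}
For $F\in\fh$ and $t\in\mathbb R$, the map $\varphi^F_t$ is attainable.
\end{lem}

\begin{proof}
Let $\mathfrak c$ be the set of $F\in C_b^\infty$ whose flow is attainable for $t\ge0$. It contains $Q$ and the affine functions, and it is unitarily invariant. It is a convex cone by the Lie--Trotter formula.

By Gronwall's inequality, $\mathfrak c$ is closed under pointwise convergence of the fields $X_F$ with a common Lipschitz constant. The map $U\mapsto U^*\cdot X_F(U\cdot\rho)$ is continuous from the strong topology to the trace norm. Riemann sums therefore show that $\mathfrak c$ is closed under averages with $m\ge0$.

We next show that $F\in\mathfrak c$ implies $-F\in\mathfrak c$. Choose a continuous probability density $\kappa_N$ on $\mathcal U_N$ that is invariant under translation by the centre and supported within distance $1/N$ of the centre. Let $F_N$ be the average of $F$ with this density, and $F_N^0$ its Haar average. Then
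\[
G_N=(\max\kappa_N)F_N^0-F_N\in\mathfrak c .
\]
Up to phases, the central elements are $P_N+e^{i\theta}(I-P_N)$. They tend strongly to $I$, uniformly in $\theta$. Thus $X_{F_N}\to X_F$ pointwise, with a common Lipschitz constant $L$.

Let $\nu_t,\nu'_t$ be the trajectories of $G_N$ and $-F_N$ starting at $\rho$. Invariance of $F_N^0$ gives $P_NX_{F_N^0}P_N=0$. Invariance under the centre shows that both trajectories conserve $\eta_N=\Tr(I-P_N)\rho$. For every state, the Cauchy--Schwarz inequality gives
\begin{equation}\label{tail}
\|\nu-P_N\nu P_N\|_1\le2\big(\Tr(I-P_N)\nu\big)^{1/2}.
\end{equation}
Consequently
\[
\|\nu_t-\nu_t'\|_1\le4\sqrt{\eta_N}+L\int_0^t\|\nu_s-\nu_s'\|_1\,ds .
\]
Since $\eta_N\to0$ uniformly on compact sets, the flows of $G_N$ converge to that of $-F$.

Thus $\mathfrak c$ is a linear space closed under all averages. The group commutator of $\varphi^F_{\sqrt\tau}$ and $\varphi^G_{\sqrt\tau}$, taken in the appropriate order, is $\varphi_\tau^{\{F,G\}}+O(\tau^{3/2})$ uniformly on $\cS$. Taking $n$ steps with $\tau=t/n$ shows that $\mathfrak c$ is a Lie algebra. Hence $\fh\subset\mathfrak c$.
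\end{proof}

\subsection{Hamiltonians near one state and near two states}

In this subsection $\cO,\cO'$ are unitary conjugacy classes of Hermitian $N\times N$ matrices of any trace. A Lie algebra $\fk$ of smooth real functions on $\cO$, or on the disjoint union $\cO\sqcup\cO'$, is \emph{stable} if it contains the constants and all $\ell_A$ and is closed under averages over $U(N)$.

We use one result on flag manifolds: every holomorphic vector field on $SL_N(\mathbb C)/P$, for a proper parabolic subgroup $P$, is induced by $\mathfrak{sl}_N(\mathbb C)$ \cite{demazure}. Step~2 below follows the classical argument for finding rank-one elements in Lie algebras of infinite type \cite{gqs}.

\begin{lem}\label{jets}
If a stable algebra $\fk$ on $\cO$ contains a non-affine function, then its elements realize every finite jet at every point $\rho\in\cO$.
\end{lem}

\begin{proof}
Take $\rho$ diagonal, with entries $\lambda_p$. The functions $x_{pq}$ with $\lambda_p\ne\lambda_q$ are complexified local coordinates at $\rho$. Let $\fm$ be their complex span. They have pairwise different weights under the diagonal torus of $SU(N)$.

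\emph{Step 1: $\fk$ is infinite-dimensional.} Suppose not. Its functions of mean zero form a Lie algebra $\fk_0$ with trivial centre and with the invariant scalar product $\int FG$. The corresponding simply connected group is compact. It acts symplectically on $\cO$, so it preserves a compatible almost complex structure.

This structure is $SU(N)$-invariant. It acts as $\pm i$ on each weight line, and compatibility fixes the signs. It is therefore the standard complex structure of the flag manifold $\cO$. Thus $\mathfrak{su}(N)\subset\fk_0\subset\mathfrak{sl}_N(\mathbb C)$. Compactness gives $\fk_0=\mathfrak{su}(N)$, contrary to the hypothesis.

\emph{Step 2: powers of a coordinate.} Let $\gr_n\subset S^n\fm$ be the space of degree $n$ Taylor terms of those $F\in\fk_{\mathbb C}$ whose lower terms vanish. We must show that $\gr_n=S^n\fm$. For the constant nondegenerate bracket defined by $\{\xi,\eta\}_0=\{\xi,\eta\}(\rho)$ on $\fm$, we have
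\[
\gr_1=\fm,\qquad\{\gr_n,\gr_l\}_0\subset\gr_{n+l-2}.
\]
By the Peter--Weyl theorem, the $U(N)$-finite elements are dense in $\fk$. They are analytic, so $\bigoplus\gr_n$ is infinite-dimensional.

This space is closed under differentiation. Its annihilator in the polynomial functions on $\fm$ is therefore a homogeneous ideal of infinite codimension. By the Nullstellensatz, the zero set
\[
Z=\{\xi\in\fm:\ \xi^n\in\gr_n\text{ for all }n\}
\]
is not $\{0\}$. It is a closed cone, invariant under complex conjugation, under the complexified torus, and under $\exp\operatorname{ad}\gr_2$. A limit along a generic one-parameter subgroup of the torus shows that $Z$ contains some $x_{pq}$, and hence $x_{qp}$. Since
\[
\exp(t\operatorname{ad}\xi^2)\eta=\eta+2t\{\xi,\eta\}_0\,\xi ,
\]
it contains the whole coordinate plane $\mathbb Cx_{pq}+\mathbb Cx_{qp}$.

\emph{Step 3: an invariant splitting.} Let $V\subset Z$ be a maximal sum of coordinate planes, and $V'$ the sum of the remaining planes. Then $S^2V\subset\gr_2$, so $Sp(V)$ preserves $\gr_2$. Using $-I\in Sp(V)$, we see that the component in $V\otimes V'$ of an element of $\gr_2$ again lies in $\gr_2$.

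These components form an $Sp(V)$-submodule, hence a space $V\otimes Y$ with $Y\subset V'$. Invariance under the torus and conjugation makes $Y$ a sum of coordinate planes. For $v,w\in V$ and $y\in Y$,
\[
\exp(\operatorname{ad}(vy))w=w+\{v,w\}_0\,y .
\]
Thus $V+Y\subset Z$, and $Y=0$ by maximality. So $\gr_2$ preserves both $V$ and $V'$.

\emph{Step 4: $V'=0$.} The stabilizer of $\rho$ is connected and acts infinitesimally through $\gr_2$. Whether $x_{pq}$ lies in $V$ or in $V'$ therefore depends only on the pair $\{\lambda_p,\lambda_q\}$. This colours the edges of the complete graph on the distinct eigenvalues.

If $V'\ne0$, some triangle has both colours. So there are $\xi=x_{pq}$ and $\eta=x_{qr}$ in one summand, with $\zeta=x_{pr}=i\{\xi,\eta\}$ in the other. Choose $F\in\fk_{\mathbb C}$ with leading term $\xi\bar\xi$ if $\xi\in V$, and with leading term $\zeta\bar\zeta$ otherwise. Then
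\[
\{F,\xi\}=a\xi+F_\xi,\qquad\{F,\eta\}=F_\eta,\qquad\{F,\zeta\}=b\zeta+F_\zeta .
\]
Here exactly one of $a,b$ is nonzero, and $F_\xi,F_\eta,F_\zeta\in\fk_{\mathbb C}$ have no constant or linear terms. The Jacobi identity gives
\[
(b-a)\zeta+F_\zeta=i\{F_\xi,\eta\}+i\{\xi,F_\eta\}.
\]
By Step 3, the linear term on the right lies in the summand containing $\xi$ and $\eta$. This is a contradiction. Hence $Z=\fm$, and $\gr_n=S^n\fm$.
\end{proof}

\begin{lem}\label{two}
Let $\fk$ be a stable algebra on $\cO\sqcup\cO'$ with an element that is not affine on $\cO$. For $\rho\in\cO$ and $\rho'\in\cO'$, one of the following holds.

(i) The pairs $(X_F(\rho),X_F(\rho'))$, $F\in\fk$, fill $T_\rho\cO\oplus T_{\rho'}\cO'$.

(ii) There is a map $h(\nu)=c\nu+sI$, with $c\ne0$ and $h(\rho)=\rho'$, such that $F|_{\cO'}\circ h-cF|_\cO$ is constant for every $F\in\fk$.
\end{lem}

\begin{proof}
The subalgebra $\fk'=\{F:X_F(\rho')=0\}$ has finite codimension. By Lemma~\ref{jets}, its complexified leading terms at $\rho$ fill $S^n\fm$ for large $n$. Suppose that one of its elements has a nonzero linear term at $\rho$. Bracketing with this term maps $S^n\fm$ onto $S^{n-1}\fm$. By descent, the linear terms fill $\fm$, and (i) holds.

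Suppose that (i) fails. Then $X_F(\rho')=0$ implies $X_F(\rho)=0$. By unitary invariance, an element constant on $\cO'$ is constant on $\cO$. So $\fk|_{\cO'}$ is infinite-dimensional, and we may exchange the two points. It follows that $\fk'=\{F:X_F(\rho)=0\}$.

The forms $\{F,G\}(\rho)$ and $\{F,G\}(\rho')$ on $\fk/\fk'$ are thus nondegenerate and $\fk'$-invariant. By Lemma~\ref{jets}, $\fk'$ acts as the full symplectic algebra of the first form. Hence $\{F,G\}(\rho')=c\{F,G\}(\rho)$ for some $c\ne0$.

Taking both functions linear shows that $\rho'-c\rho$ is scalar. Taking only $G$ linear shows that $F|_{\cO'}\circ h-cF|_\cO$ has zero differential at $\rho$. By unitary invariance, the same holds everywhere on $\cO$.
\end{proof}

\subsection{Dynamics on a finite-dimensional orbit}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $\fk$ be a stable algebra on $\cO$ with a non-affine element. Call it odd if $R\cO=\cO$ and all its elements are odd up to constants.

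Apply Lemma~\ref{two} to two copies of $\cO$. Comparison of traces and Hilbert--Schmidt norms shows that $h$ is the identity or $R$, and the latter requires $\fk$ to be odd. So the fields $(X_F,X_F)$ span the tangent spaces of $\cO\times\cO$ away from the diagonal and, for odd $\fk$, the graph of $R$. These two submanifolds are disjoint and have codimension at least two. Their complement is connected.

Let $\Pi$ be an orthogonal projection in $L^2(\cO)$ whose distribution kernel is annihilated by these fields. The kernel is constant on the complement just described. After subtracting this constant, we are left with $T_1+T_2R^*$, where $R^*f=f\circ R$ and the $T_i$ do not enlarge supports. The second term is absent unless $\fk$ is odd.

On functions of small support, the two terms have disjoint supports. A partition of unity therefore shows that each $T_i$ is bounded. A bounded operator that does not enlarge supports is a multiplication, and unitary invariance makes the multipliers constant. We conclude:
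\begin{quote}
$(*)$ If such a $\Pi$ fixes the affine functions, then it fixes all functions when $\fk$ is not odd, and all odd functions when $\fk$ is odd.
\end{quote}

First let $\Pi$ project onto the closure of $\fk$. The $U(d)$-isotypic components of $L^2(\cO)$ are finite-dimensional and consist of polynomials, and the projections onto them are averages. Hence $\Pi$ maps polynomials into $\fk$. Each $X_F$, $F\in\fk$, is skew-symmetric and preserves $\fk$, so it commutes with $\Pi$ on polynomials. Thus $(*)$ applies, and $\fk$ contains all polynomials or all odd polynomials, respectively.

A Lie algebra of polynomials containing the affine functions is stable. Since $R$ reverses the bracket, the odd functions plus constants form a stable algebra. This proves (a).

Now take $\fk=\fh|_\cO$, which is odd exactly in the odd case. Lemma~\ref{attain} and the $C^\infty$ density of polynomials give the approximation statements.

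The equality $\Delta=0$ means that $\sigma$ annihilates the uniformly closed span $\mathcal M$ of the functions $\ell_A\circ\gamma$. By Lemma~\ref{attain}, $\mathcal M$ is invariant under all flows of $\fk$. These preserve the invariant measure, so $(*)$ applies to the projection onto the $L^2$ closure of $\mathcal M$. Since $\mathcal M$ is closed under averages, it contains all polynomials or all odd polynomials, respectively. In the odd case, protocols commute with $R$, so $\mathcal M$ contains only odd functions plus constants. This proves (b) and (c).
\end{proof}

\section{State-dependent transformations in infinite dimension}

From now on $\dim\cH=\infty$. Fix orthonormal vectors $e_1,e_2,e_3$. Let $\cH_0$ be their orthogonal complement, and $\cS_0$ the set of states supported in $\cH_0$. We shall use these three unoccupied directions to turn Poisson brackets into products of operators. The construction is modelled on the coordinate algebra of a root-graded Lie algebra \cite{bm}.

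\subsection{An algebra of operator-valued functions}

All bases below begin with $e_1,e_2,e_3$. The diagonal unitaries form a strongly compact group. The \emph{weight} of a monomial in the $x_{pq}$ is the character by which it transforms under this group. Projection onto a given weight is an average, so it preserves $\fh_{\mathbb C}$.

Let $\mathbb T^3$ be the subgroup acting only on $e_1,e_2,e_3$. For distinct $a,b\le3$, let $\fh_{ab}$ consist of the elements of $\fh_{\mathbb C}$ that transform under $\mathbb T^3$ like $x_{ab}$. For $F\in\fh_{ab}$ and $\nu\in\cS_0$, define an operator on $\cH_0$ by
\begin{equation}\label{M}
M_F(\nu)=s_F(\nu)I+\nu^{1/2}S_F(\nu)\nu^{1/2},
\end{equation}
where
\[
s_F(\nu)=D_\nu F\big(|e_a\ra\la e_b|\big),\qquad
\la u,S_F(\nu)v\ra=D^2_\nu F\big(|e_a\ra\la u|,\,|v\ra\la e_b|\big).
\]
The function $M_F$ is bounded and norm continuous.

Let $\cH_\nu$ be the closed range of $\nu$. Then $M_F(\nu)$ lies in the $C^*$-algebra $\mathcal C_\nu$ of scalars plus compact operators supported in $\cH_\nu$. This algebra has two irreducible representations: the restriction $\pi_\nu$ to $\cH_\nu$, and the scalar part $\chi_\nu$. We abbreviate $\pi_\nu(M(\nu))$ to $\pi_\nu(M)$, and likewise for $\chi_\nu$.

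For bounded selfadjoint $K$ on $\cH_0$, put
\[
\partial_KM(\nu)=\frac d{dt}\Big|_{t=0}e^{itK}M(e^{-itK}\cdot\nu)e^{-itK}.
\]
By (\ref{M}), $\partial_KM_F(\nu)$ exists in $\mathcal C_\nu$, and its norm is at most $c_F\|K\|$ uniformly in $\nu$. The operation $\partial_K$ obeys the Leibniz rule.

\begin{lem}\label{algebra}
The set $\cA=\{M_F:F\in\fh_{12}\}$ is a unital $*$-algebra. For $F\in\fh_{12}$, $\nu\in\cS_0$ and $p,q>3$,
\begin{equation}\label{entries}
m^F_{pq}(\nu):=-\{x_{p1},\{F,x_{2q}\}\}(\nu)=\la e_p,\nu^{1/2}M_F(\nu)\nu^{1/2}e_q\ra .
\end{equation}
If $G\in\fh$ is $\mathbb T^3$-invariant and $K=D_\nu G|_{\cH_0}$, then there are $B_1,B_2\in\mathcal C_\nu$ such that
\begin{equation}\label{deriv}
M_{\{G,F\}}(\nu)=\partial_KM_F(\nu)-iB_1M_F(\nu)+iM_F(\nu)B_2 .
\end{equation}
\end{lem}

\begin{proof}
Write a Hilbert--Schmidt operator from $\cH_0$ to $\cH$ as
\[
W=W_0+\sum_{a\le3}|e_a\ra\la z_a|,
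\]
where $W_0$ acts in $\cH_0$ and $z_a\in\cH_0$. The substitution $\hat F(W)=F(WW^*)$ turns (\ref{bracket}) into the canonical constant bracket, with Hamilton's equation $\dot W=-i(D_{WW^*}F)W$. The four groups of variables $W_0,z_1,z_2,z_3$ Poisson commute with one another, and
\[
\{\la u,z_a\ra,\la z_a,v\ra\}=-i\la u,v\ra .
\]
For $F\in\fh_{ab}$, Taylor's formula and the $\mathbb T^3$ symmetry give
\[
\hat F=\la z_a,(s_F+W_0^*S_FW_0)z_b\ra+O(|z|^3),
\]
with $s_F,S_F$ evaluated at $W_0W_0^*$. At $W_0=\nu^{1/2}$, the operator in this formula is $M_F(\nu)$.

For $F\in\fh_{12}$ and $F'\in\fh_{23}$, only the $z_2$ derivatives contribute to the quadratic term of $\{\hat F,\hat F'\}$. Hence $M_{\{F,F'\}}=-iM_FM_{F'}$. Permutations of $e_1,e_2,e_3$ show that all the $\fh_{ab}$ give the same set $\cA$. Also $M_{\bar F}=M_F^*$ and $M_{x_{12}}=I$. This proves the first assertion.

We have $\hat x_{p1}=\la W_0^*e_p,z_1\ra$ and $\hat x_{2q}=\la z_2,W_0^*e_q\ra$. Taking two brackets and setting $z=0$ gives (\ref{entries}).

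Finally,
\[
\hat G=G(W_0W_0^*)+\sum_a\la z_a,B_az_a\ra+O(|z|^3),
\]
where each $B_a$ has the form (\ref{M}) at $W_0=\nu^{1/2}$. The first term moves $W_0$ with velocity $-iKW_0$ and contributes $\partial_KM_F$. The terms with $a=1,2$ contribute the rest of (\ref{deriv}).
\end{proof}

On a linear orbit, $F$ equals some $\ell_H$, and (\ref{entries}) gives $\pi_\nu(M_F)=\la e_2,He_1\ra I$. Thus $\pi_\nu$ is scalar on $\cA$ for $\nu\in\cL\cap\cS_0$. If $F$ is the $\fh_{12}$ component of the function $\nu\mapsto Q(U\cdot\nu)$, this scalar is $\la Ue_2,H_\nu Ue_1\ra$. An operator whose matrix elements vanish on all orthonormal pairs is scalar. Therefore
\begin{equation}\label{linear}
\text{untied states of $\cL\cap\cS_0$ define different characters $\pi_\nu$ of $\cA$.}
\end{equation}

\subsection{The algebra separates the nonlinear states}

Let $\rho\in\cN\cap\cS_0$ be diagonal in the basis $(e_p)$, with eigenvalues $\lambda_p$. Put $\cO_N=\mathcal U_N\cdot\rho$, and identify it with the conjugacy class of the first $N\times N$ block of $\rho$.

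Average a function $F\in\fh$ over the diagonal unitaries fixing $e_1,\dots,e_N$. This does not change $F$ on $\cO_N$. Afterwards, $DF$ on $\cO_N$ consists of an $N\times N$ block and a diagonal remainder, so $X_F$ is the Hamiltonian field of $F|_{\cO_N}$. Hence $\fh|_{\cO_N}$ is a stable algebra. The same argument applies to two simultaneously diagonal states.

For large $N$, the function $Q$ is not affine on $\cO_N$. Otherwise there would be, for every $N$, a matrix $H_N$ with
\[
Q(\nu)-Q(\rho)=\Tr H_N(\nu-\rho)\quad(\nu\in\cO_N),\qquad (H_N)_{11}=0 .
\]
For large $N$ it is unique, so it is the compression of $H_{N+1}$. The argument for (\ref{swap}) bounds the $H_N$ uniformly. They are thus compressions of one bounded operator. Since $\bigcup\cO_N$ is dense in $\cO_\rho$, this contradicts $\rho\in\cN$.

Let $w$ be a monomial, and take $N$ large and at least as large as its indices. Lemma~\ref{jets}, followed by projection onto a weight, gives $F\in\fh_{\mathbb C}$ with the weight of $w$ and with the same $3$-jet as $w$ along $\cO_N$ at $\rho$. We call $F$ a \emph{copy} of $w$. We shall repeatedly use two facts. A function of nontrivial weight vanishes at $\rho$. A function with the weight of $x_{jk}$, $j\ne k$, has differential proportional to $x_{jk}$ at $\rho$.

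\begin{lem}\label{irred}
For $\rho\in\cN\cap\cS_0$, the representation $\pi_\rho$ of $\cA$ is irreducible.
\end{lem}

\begin{proof}
Rank one is trivial. Otherwise, let $j\ne k$ with $\lambda_j,\lambda_k>0$, and let $F$ be a copy of $x_{1j}x_{k2}$. The weight of $m^F_{pq}$ is trivial only for $(p,q)=(j,k)$, and the jet gives $m^F_{jk}(\rho)=\lambda_j\lambda_k$. So $\pi_\rho(\cA)$ contains all off-diagonal matrix units of $\cH_\rho$.
\end{proof}

\begin{lem}\label{separate}
Let $\rho\ne\rho'$ belong to $\cS_0$, with $\rho\in\cN$. Then $(I,0)$ is a norm limit of pairs $(M(\rho),M(\rho'))$ with $M\in\cA$.
\end{lem}

\begin{proof}
\emph{Step 1: there is a $\mathbb T^3$-invariant $G\in\fh$ with $X_G(\rho')=0$ and $X_G(\rho)\ne0$.} If $[\rho,\rho']\ne0$, take $G=\ell_{\rho'}$.

Otherwise choose a common eigenbasis, and apply Lemma~\ref{two} to the $N\times N$ blocks. In its alternative (ii) we must have $s=0$, since both states annihilate $e_1$. If that alternative held for all large $N$, then $\rho'=c\rho$, and the traces would give $\rho'=\rho$. So (i) holds for some $N$. Prescribe the zero vector at $\rho'$, and a nonzero tangent vector supported in $\cH_0$ at $\rho$. Then average over $\mathbb T^3$ and over the diagonal unitaries fixing $e_1,\dots,e_N$.

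Put $K=D_\rho G|_{\cH_0}$. Since $X_G(\rho)=-i[K,\rho]$ is nonzero and selfadjoint, there are $j,k>3$ with
\[
\lambda_j>\lambda_k,\qquad x_{jk}(X_G(\rho))\ne0 .
\]
Regard the kernels of $\pi_\rho,\chi_\rho,\pi_{\rho'},\chi_{\rho'}$ as subspaces of $\fh_{12}$. The operator $K'=D_{\rho'}G|_{\cH_0}$ commutes with $\rho'$, so $\partial_{K'}M(\rho')=i[K',M(\rho')]$. By (\ref{deriv}), $\{G,\cdot\}$ preserves both kernels at $\rho'$. We show that it preserves neither kernel at $\rho$.

\emph{Step 2: the kernel of $\pi_\rho$.} Let $F$ be a copy of $w=x_{jk}x_{1j}x_{j2}$. On $\cS_0$ we have $m^w_{pq}=x_{jk}x_{pj}x_{jq}$. The weight of $m^F_{pq}$ is trivial only for $(p,q)=(k,j)$, and in that case the jet gives the value zero at $\rho$. So $\pi_\rho(M_F)=0$.

The weight and the jet also give $D_\rho m^F_{jj}=\lambda_j^2x_{jk}$. Differentiating (\ref{entries}) along $e^{-itK}\cdot\rho$ now shows that $\pi_\rho(\partial_KM_F)\ne0$. By (\ref{deriv}), $\pi_\rho(M_{\{G,F\}})\ne0$.

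\emph{Step 3: the kernel of $\chi_\rho$.} Here we use Taylor coefficients at $\rho$ in all the variables $x_{pq}-x_{pq}(\rho)$, including those transverse to the orbit. We construct an element with a nonzero coefficient of $x_{12}x_{jk}$.

Each of $x_{1j}^2$, $x_{j1}x_{jk}$ and $x_{j2}x_{jk}$ is the only monomial of degree at most two with its weight, and each has a nonzero Hessian along $\cO_N$. Their respective copies $F_0,G_1,G_2$ therefore agree with them up to $O(\|\nu-\rho\|_1^3)$. Let $c$ be the coefficient of $x_{1j}x_{12}x_{2j}$ in $F_0$, and put
\[
F_1=i\{x_{j2},F_0\},\qquad F_2=i\{x_{j1},F_0\}-2\lambda_jx_{1j}.
\]
By (\ref{gl}), the constant part of the field $i\{x_{ja},\cdot\}$ is $\lambda_j\partial/\partial x_{aj}$, and $i\{x_{j2},x_{1j}\}=-x_{12}$. Hence $F_1,F_2$ have no constant or linear terms. The coefficient of $x_{12}x_{1j}$ in $F_1$ is $c\lambda_j-2$, and that of $x_{12}x_{2j}$ in $F_2$ is $c\lambda_j$.

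These two numbers cannot both vanish. Choose $a\in\{1,2\}$ so that $F_a$ has a nonzero coefficient of $x_{12}x_{aj}$. The field $i\{G_a,\cdot\}$ vanishes at $\rho$ and has linear part
\[
\lambda_jx_{jk}\frac\partial{\partial x_{aj}}+(\lambda_j-\lambda_k)x_{ja}\frac\partial{\partial x_{kj}} .
\]
So $F=i\{G_a,F_a\}$ has the weight of $x_{12}x_{jk}$, and its coefficient $c'$ of that monomial is nonzero. Thus $F\in\fh_{12}$, $s_F(\rho)=0$ and $D_\rho s_F=c'x_{jk}$. By (\ref{deriv}),
\[
\chi_\rho(M_F)=0,\qquad\chi_\rho(M_{\{G,F\}})=c'x_{jk}(X_G(\rho))\ne0 .
\]

\emph{Step 4: conclusion.} Let $\mathcal D$ be the $C^*$-algebra obtained by closing the set of pairs $(M(\rho),M(\rho'))$. Let $J,J'$ be the kernels of its two coordinate projections. If $J+J'\ne\mathcal D$, some irreducible representation $\theta$ of $\mathcal D$ factors through both projections.

An irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the larger algebra \cite[2.10.2]{dixmier}. So, for each $\nu\in\{\rho,\rho'\}$, $\theta$ is contained in $\pi_\nu$ or $\chi_\nu$. On $\cA$ these representations are irreducible or scalar, by Lemma~\ref{irred} and the paragraph before (\ref{linear}). The kernel of $\theta$ in $\fh_{12}$ is therefore one of the two kernels at $\rho$, and also one of the two at $\rho'$. This contradicts Steps 1--3.

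Hence $(I,I)\in J+J'$, which gives $(I,0)\in\mathcal D$.
\end{proof}

\subsection{Genuine mixtures, their control and interpretation}

\begin{lem}\label{rotate}
Let $C,C'\subset\cS_0$ be split compact sets, and let $A$ be a selfadjoint operator of finite rank on $\cH_0$. Suppose that no state of
\[
\tilde C=\{e^{-itA}\cdot\rho:\rho\in C,\ 0\le t\le1\}
\]
is tied to a state of $C'$. Then the map that applies $e^{-iA}$ on $C$ and fixes $C'$ is attainable.
\end{lem}

\begin{proof}
Give $\cS_0$ the topology of the disjoint union of $\cL\cap\cS_0$ and $\cN\cap\cS_0$. The sets $\tilde C$ and $C'$ remain compact. Let $\bar\cA$ be the closure of $\cA$ in the supremum norm.

For $\rho\in\tilde C$ and $\rho'\in C'$, there is a selfadjoint $M\in\cA$ with $\|\pi_\nu(M)-I\|<\frac13$ for $\nu$ near $\rho$, and $\|\pi_\nu(M)\|<\frac13$ for $\nu$ near $\rho'$. If one of the two states is in $\cN$, this follows from Lemma~\ref{separate} and norm continuity. If both are in $\cL$, it follows from (\ref{linear}), since there $\pi_\nu(M)$ is the continuous scalar $\Tr\nu M(\nu)$.

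Continuous functional calculus gives an element of $\bar\cA$ whose image under $\pi_\nu$ is exactly $I$ near $\rho$ and exactly $0$ near $\rho'$. Multiply such elements over a finite cover of $C'$. Then combine the resulting elements $M_i$ as $I-\prod(I-M_i)$ over a finite cover of $\tilde C$. Approximating the result, we obtain $M_0\in\cA$ and neighbourhoods $\mathcal V\supset\tilde C$, $\mathcal V'\supset C'$ with
\[
\|\pi_\nu(M_0)-I\|\le\tfrac1{10}\ \text{ on }\mathcal V,\qquad
\|\pi_\nu(M_0)\|\le\tfrac1{10}\ \text{ on }\mathcal V' .
\]

To control derivatives as well, use McWeeny's iteration \cite{mcweeny}: put $M_{n+1}=f(M_n)$, where $f(x)=3x^2-2x^3$. On $\mathcal V'$, each step multiplies $\|\pi_\nu(M_n)\|$ by at most $\frac13$. By the Leibniz rule, it multiplies $\|\pi_\nu(\partial_KM_n)\|$ by at most $\frac6{10}+\frac6{100}<\frac23$. Since $1-f(x)=f(1-x)$, the same holds for $I-M_n$ on $\mathcal V$.

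Apply (\ref{entries}) in an eigenbasis of $A$. It gives a $\mathbb T^3$-invariant $F_n\in\fh$ with
\[
F_n(\nu)=\operatorname{Re}\Tr\big(A\nu^{1/2}M_n(\nu)\nu^{1/2}\big)\qquad(\nu\in\cS_0).
\]
Its flow conserves $x_{11}+x_{22}+x_{33}$, so it preserves $\cS_0$. Differentiating along $e^{-itK}\cdot\nu$ gives
\[
-\Tr\big(KX_{F_n}(\nu)\big)=\operatorname{Re}\Tr\big(i[K,A]\,\nu^{1/2}M_n\nu^{1/2}+A\,\nu^{1/2}(\partial_KM_n)\nu^{1/2}\big).
\]
Our estimates are uniform in $\|K\|\le1$. Hence, uniformly in trace norm, $X_{F_n}\to X_{\ell_A}$ on $\mathcal V$ and $X_{F_n}\to0$ on $\mathcal V'$.

The flow of $\ell_A$ is isometric. While a trajectory of $F_n$ from $C$ remains in $\mathcal V$, its distance from the trajectory of $\ell_A$ is therefore at most $t\sup_{\mathcal V}\|X_{F_n}-X_{\ell_A}\|_1$. Trajectories never pass between $\cL$ and $\cN$. So, for large $n$, they remain in $\mathcal V$ up to time $1$. The same argument applies to $C'$. Thus $\varphi^{F_n}_1$ converges uniformly to the required map, and Lemma~\ref{attain} completes the proof.
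\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Strong convergence of isometries implies uniform convergence of their actions on compact subsets of $\cS$. We may therefore assume $U_i=e^{-iA_i}$ with $A_i$ of finite rank.

Let $0<\eta<1$. Choose a finite-dimensional subspace $\mathcal F$ that supports every $A_i$ and carries at least $1-\eta$ of the trace of every state in $\bigcup C_i$. Choose an isometry $T$ that fixes $\mathcal F$ pointwise and has range of infinite codimension. It is a strong limit of unitaries, so $\nu\mapsto T\nu T^*$ is attainable and preserves orbits. It is injective, and by (\ref{tail}) it moves our states by at most $4\sqrt\eta$. Apply it first.

In the orthogonal complement of the range of $T$, choose $e_1,e_2,e_3$ and $n$ copies $\mathcal F_i$ of $\mathcal F$, all mutually orthogonal. Let $B_i$ be a selfadjoint partial isometry that exchanges $\mathcal F$ with $\mathcal F_i$ and vanishes on their orthogonal complement.

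For small $\tau>0$, apply Lemma~\ref{rotate} to each set in turn, with $A=\tau B_i$ and with $C'$ the union of the other sets. Its hypothesis holds because the orbits do not change, the sets are at positive distances, and each state moves by at most $2\tau$.

The states of the $i$th set now have positive probability in $\mathcal F_i$, and those of the other sets have none. Rotations within $\mathcal F$ preserve these probabilities, so they cannot make different sets meet. We may thus apply Lemma~\ref{rotate} to each set in turn with $A=A_i$. The resulting attainable map differs from the desired one by at most $4\sqrt\eta+2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\{E_i\}$ be admissible, and put $\beta_i=\int_{E_i}\rho\,d\sigma$. Isometries $T_i$ with mutually orthogonal ranges satisfy
\[
\Big\|\sum_iT_i\beta_iT_i^*\Big\|_1=\sum_i\|\beta_i\|_1 ,
\]
and they are strong limits of unitaries. By inner regularity, there are split compact sets $C_i\subset E_i$ that omit an arbitrarily small part of $|\sigma|$. Part (a) gives $\Delta\ge\sum\|\beta_i\|_1$.

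Conversely, fix a protocol $\gamma$ and a selfadjoint $B$ with $\|B\|\le1$. Put $g=\ell_B\circ\gamma$. On a linear orbit, $\gamma$ acts by one unitary $u$, and we set $b(\rho)=u^*Bu$. On $\cN$ we set $b(\rho)=g(\rho)I$. Then $\|b\|\le1$, $g(\rho)=\Tr\rho\,b(\rho)$, and $b$ takes equal values on tied states.

For $\rho\in\cL$, $b(\rho)$ is the unique operator with $\ell_{b(\rho)}=g$ on $\cO_\rho$. If $\rho_n\to\rho$ in $\cL$, every weak$^*$ limit point of $b(\rho_n)$ has this property. So $b$ is weak$^*$ continuous on $\cL$, and hence Borel on $\cS$.

The operator unit ball is compact and metrizable in the weak$^*$ topology. Pull back its finite Borel partitions of decreasing mesh by $b$. This gives admissible partitions and step functions $b_n$ on them, with $\|b_n\|\le1$ and $b_n\to b$ pointwise. Each $|\int\Tr\rho\,b_n(\rho)\,d\sigma|$ is at most the right side of (\ref{formula}). By dominated convergence, so is $|\int g\,d\sigma|$. Taking the supremum over $B$ and $\gamma$ proves the formula.
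\end{proof}

\begin{exm}
Consider the lattice form of the example in \cite{bona}. Here $\cH=\ell^2(\mathbb Z^n)$ and
\[
Q(\rho)=\Tr(\rho H_0)+\frac\varepsilon{\alpha+1}\sum_x\rho(x,x)^{\alpha+1},
\]
with $H_0$ bounded, $\varepsilon\ne0$, and $\alpha$ a positive integer. Every orbit contains a diagonal state with two different entries $m\pm r$. A rotation of these two sites through the angle $\theta/2$ changes the entries to $m\pm r\cos\theta$.

Along this circle, $Q$ is a trigonometric polynomial of degree at least two, whereas linear functions have degree at most one. Hence $\cL$ is empty, and $\Delta$ is the total variation distance for all pairs of genuine mixtures, however small $\varepsilon$ is.
\end{exm}

\begin{exm}
For a qubit, take $Q(\rho)=(\Tr\rho\sigma_z)^3$, where $\sigma_z$ is the Pauli matrix. The orbit of pure states is nonlinear and falls under the odd case. No protocol distinguishes the equal mixture of spin up and spin down along one axis from that along another axis. In infinite dimension, Theorem~\ref{main} excludes such behaviour on every nonlinear orbit.
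\end{exm}

\begin{rem}
An unbounded selfadjoint linear term $H_0$ may be added to the dynamics. Let $\psi_\tau$ be the flow defined by the Duhamel equation. The map $\rho\mapsto e^{i\tau H_0}\cdot\psi_\tau(\rho)$ has Lipschitz constant $e^{L\tau}$ and equals $\rho+\tau X_Q(\rho)+o(\tau)$ uniformly on compact sets. Its $n$th iterate with $\tau=t/n$ therefore converges to $\varphi^Q_t$ on compact sets. So Theorem~\ref{main}(a) and parts (i) and (ii) of the Corollary persist, with $\cL$ and $\cN$ defined by $Q$.

Unbounded nonlinear terms, such as the continuum power nonlinearity of \cite{bona}, are not covered. We also allow all unitary controls and give no bound on the duration of a protocol.
\end{rem}

\begin{rem}
The interpretation proposed in \cite{bona} adjoins classical functions of the density matrix to the observables. When $\cL$ is empty, the dynamics already supplies them. Given any genuine mixture and any finite Borel partition of $\cS$, Theorem~\ref{main}(a) moves the cells, apart from a set of small measure, almost into mutually orthogonal subspaces. An ordinary measurement on one system then identifies the cell containing its density matrix, with probability as close to one as desired.
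\end{rem}

\begin{thebibliography}{99}
\bibitem{bona} P. B\'ona: \emph{Geometric Formulation of Nonlinear Quantum Mechanics for Density Matrices}, quant-ph/9910011.
\bibitem{eqm} P. B\'ona: \emph{Extended Quantum Mechanics}, math-ph/9909022.
\bibitem{fk} S. Fedida and A. Kent: \emph{Mixture equivalence principles and post-quantum theories of gravity}, arXiv:2412.12288.
\bibitem{hb} R. Haag and U. Bannier: \emph{Commun. Math. Phys.} \textbf{60} (1978) 1; see also P. Nattermann, quant-ph/9703017.
\bibitem{mielnik} B. Mielnik: \emph{Commun. Math. Phys.} \textbf{101} (1985) 323.
\bibitem{speed} D. S. Abrams and S. Lloyd: \emph{Phys. Rev. Lett.} \textbf{81} (1998) 3992; A. M. Childs and J. Young: \emph{Phys. Rev. A} \textbf{93} (2016) 022314.
\bibitem{ggh} M. J. Gotay, H. Grundling and C. A. Hurst: \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996) 1579; dg-ga/9502008.
\bibitem{spheres} A. Agrachev and A. Sarychev: \emph{Control on the Manifolds of Mappings with a View to the Deep Learning}, arXiv:2008.12702; D. DeTurck: \emph{Rotations, Shears, and Two-Generation on Spheres}, arXiv:2610.27507.
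\bibitem{dc} Y. Duan and Y. Cai, arXiv:2312.12903; Y. Cai and Y. Duan, arXiv:2510.03676.
\bibitem{helstrom} C. W. Helstrom: \emph{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{demazure} M. Demazure: \emph{Invent. Math.} \textbf{39} (1977) 179.
\bibitem{gqs} V. Guillemin, D. Quillen and S. Sternberg: \emph{J. Analyse Math.} \textbf{18} (1967) 107.
\bibitem{bm} S. Berman and R. V. Moody: \emph{Invent. Math.} \textbf{108} (1992) 323.
\bibitem{dixmier} J. Dixmier: \emph{$C^*$-Algebras} (North-Holland, Amsterdam, 1977).
\bibitem{mcweeny} R. McWeeny: \emph{Rev. Mod. Phys.} \textbf{32} (1960) 335.
\end{thebibliography}
\end{document}
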